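\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}

\title[Natural maps between spaces of long knots]{Natural maps between spaces of long knots and the triviality of Budney's suspension map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budney found two null-homotopies of the inclusion of the space $\cK_n$ of long knots in $\R^n$ into $\cK_{n+1}$, and asked whether the resulting map $\cK_n\to\Omega\cK_{n+1}$ is null-homotopic. We prove that it is, for every $n\geq 3$, including the case of classical knots. More generally, we show that the space of all maps $\cK_n\to\cK_{n+k}$ that are natural in the ambient Euclidean space is exactly $(2k-1)$-connected. For even $n\geq 4$ we also show that Budney's map has uncountably many null-homotopies, which are distinguished by rational homology. The proof is an obstruction theory in Weiss's orthogonal calculus.
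\end{abstract}

\maketitle

\section{Introduction}

A \emph{long knot} in $\R\times W$, where $W$ is a Euclidean space, is a smooth embedding $f\colon\R\to\R\times W$ such that $f(t)=(t,0)$ for $|t|\geq1$ and $f(t)\in(-1,1)\times W$ for $|t|<1$. We write $K(W)$ for the space of long knots, based at the axis $t\mapsto(t,0)$, and we put $\cK_n=K(\R^{n-1})$. The usual variants of this definition give homotopy equivalent spaces. A long knot can be rescaled into the slab over any subinterval of $[-1,1]$, so concatenation makes $K(W)$ an algebra over the little intervals operad.

Budney \cite[Section 5]{budney} showed that the inclusion $\cK_n\to\cK_{n+1}$ is null-homotopic, in two ways. Fix a smooth function $b$ that vanishes outside $(-1,1)$, with $b'>0$ on $(-1,0)$ and $b'<0$ on $(0,1)$. Let $\gamma(t)=(t,0,b(t))$ be its graph in $\R^{n+1}$. Given $f\in\cK_n$, first shrink $f$ into the slab over $[0,1]$, then move it linearly to $\gamma$, and finally move $\gamma$ linearly to the axis. The second step passes through embeddings because $b'<0$ on $(0,1)$. The interval $[-1,0]$ serves equally well, and the two paths together form a loop. We obtain a map
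$$\beta_n\colon\cK_n\longrightarrow\Omega\cK_{n+1}.$$
In the same section Budney asks whether $\beta_n$ is null-homotopic and, if so, whether it has distinct null-homotopies. For $n\geq4$ the first non-zero homotopy group of $\cK_n$ is $\pi_{2n-6}\cong\Z$ \cite{budney}, and $\beta_n$ vanishes on it for degree reasons. Such reasons do not suffice in general, because $\cK_n$ has homology in arbitrarily high degrees. We know of no answer in the literature.

Our first result answers the question.

\begin{thm}\label{null_thm}
For every $n\geq3$ the map $\beta_n\colon\cK_n\to\Omega\cK_{n+1}$ is null-homotopic.
\end{thm}

The proof uses only one feature of $\beta_n$: it is given by the same formula in all dimensions. Let $\cJ$ be the topological category of finite-dimensional Euclidean spaces and linear isometric embeddings. Define a functor from $\cJ$ to pointed spaces by
$$K_n(V)=K(\R^{n-1}\oplus V),\qquad\text{so that } K_n(0)=\cK_n.$$
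We write $\Nat$ for the derived space of pointed natural transformations.

\begin{thm}\label{conn_thm}
For $n\geq3$ and $k\geq1$ the space $\Nat(K_n,K_{n+k})$ is $(2k-1)$-connected, and it is not $2k$-connected.
\end{thm}

Thus every natural map $\Sigma^r\cK_n\to\cK_{n+k}$ with $r<2k$ is null-homotopic. When $k=1$, the first non-zero homotopy group is very large.

\begin{thm}\label{many_thm}
Let $n\geq4$ be even. The natural maps $\Sigma^2K_n\to K_{n+1}$ induce uncountably many different homomorphisms
$$\widetilde H_*(\cK_n;\Q)\longrightarrow\widetilde H_{*+2}(\cK_{n+1};\Q).$$
In particular, $\beta_n$ has uncountably many pairwise non-homotopic null-homotopies.
\end{thm}

These results rest on the following known theorem.

\begin{thm}[Vassiliev \cite{vassiliev}, Turchin \cite{turchin}]\label{vt_thm}
Let $d\geq4$ and let $\F$ be a field. Then $\widetilde H_q(\cK_d;\F)=0$ unless
$$j(d-3)\leq q\leq j(d-2)-2\qquad\text{for some } j\geq2.$$
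\end{thm}

Indeed, Vassiliev's spectral sequence converges for $d\geq4$. The part of its first page with complexity $j\geq 1$ and $m$ points contributes to degree $j(d-1)-m$, and it vanishes unless $j+1\leq m\leq2j$. Turchin proved that it also vanishes on the line $m=j+1$.

So in complexity $j$ the homology of $\Sigma\cK_n$ stops in degree $j(n-2)-1$, while that of $\cK_{n+1}$ starts in degree $j(n-2)$. We use Weiss's orthogonal calculus \cite{weiss} to show that a natural map cannot lower the complexity, and that this gap of one degree makes every obstruction vanish. Orthogonal calculus was applied to the homology of embedding spaces by Arone, Lambrechts and Voli\'c \cite{alv} and by Arone \cite{arone}, and our treatment of the layers follows theirs in spirit.

\begin{rem}
The vanishing of the line $m=j+1$ cannot be dispensed with. It fails for long knots modulo immersions, a space which has $\Omega^2S^{n-1}$ as a factor. For this factor the suspension $\Omega^2S^{n-1}\to\Omega(\Omega^2S^n)$ is natural and essential.
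\end{rem}

\begin{rem}
Our null-homotopies come from obstruction theory. We do not have a formula for any of them.
\end{rem}

\noindent\textbf{Outline of the paper.}
Section~\ref{calculus_section} recalls what we need from orthogonal calculus and ends with Lemma~\ref{main_lemma}, a connectivity estimate for spectra of natural transformations. Section~\ref{knots_section} verifies the hypotheses of that lemma for long knots and deduces Theorems~\ref{null_thm}, \ref{conn_thm} and~\ref{many_thm}.

\section{Orthogonal calculus and the connectivity of natural transformations}\label{calculus_section}

In this section a \emph{functor} is an object of the $\infty$-category of functors from $\cJ$ to spectra, and $\map(A,E)$ is the spectrum of natural transformations from $A$ to $E$. All limits, colimits and fibers are homotopical. A spectrum is \emph{$c$-connective} if its homotopy groups vanish below degree $c$.

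We will often use the following consequence of the Milnor sequence, and its analogue for spectra.

\begin{itemize}
\item[(M)] Let $\cdots\to X_1\to X_0\simeq *$ be a tower of pointed spaces whose fibers are all $r$-connected, with $r\geq 0$. Then $\lim X_i$ is $r$-connected, and the maps $\pi_{r+1}\lim X_i\to\lim\pi_{r+1}X_i\to\pi_{r+1}X_i$ are onto.
\end{itemize}

Let $\bS_i$ be the functor $V\mapsto\Sigma^\infty S^{\R^i\otimes V}$, with its action of $O(i)$. Note that $\bS_i\wedge\bS_j=\bS_{i+j}$. The next four facts are due to Weiss \cite{weiss}. See \cite{alv,barnes} for functors with values in spectra.

\begin{itemize}
\item[(W1)] Every functor $E$ has a universal map $E\to T_jE$ to a functor that is polynomial of degree $\leq j$. The constructions $T_j$ are exact and form a tower. We write $R_jE$ for the fiber of $E\to T_jE$, and $D_jE$ for the fiber of $T_jE\to T_{j-1}E$, where $T_{-1}E=0$.
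\item[(W2)] The layer $D_jE$ has the form $(\Theta\wedge\bS_j)_{hO(j)}$ for a spectrum $\Theta$ with an action of $O(j)$. Every functor of this form is \emph{homogeneous} of degree $j$: it is polynomial of degree $\leq j$ and is annihilated by $T_{j-1}$.
\item[(W3)] If there is a constant $c$ such that $E(V)$ is $((j+1)\dim V-c)$-connective for all $V$, then $T_jE\simeq0$.
\item[(W4)] There are pointed spaces $\mor_i(U,V)$, natural in $V$, with $\mor_0(U,V)=\cJ(U,V)_+$ and $\mor_i(0,V)=S^{\R^i\otimes V}$, and natural cofiber sequences
$$\mor_i(\R\oplus U,-)\wedge S^i\longrightarrow\mor_i(U,-)\longrightarrow\mor_{i+1}(U,-).$$
\end{itemize}

Put $E^{(i)}(U)=\map(\Sigma^\infty\mor_i(U,-),E)$. Then $E^{(0)}=E$ and $E^{(i)}(0)=\map(\bS_i,E)$, and (W4) gives fiber sequences
\begin{equation}\label{derivative_eq}
\Sigma^{-i-1}E^{(i)}(\R\oplus U)\longrightarrow E^{(i+1)}(U)\longrightarrow E^{(i)}(U).
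\end{equation}
In particular $E\mapsto E^{(i)}(U)$ preserves colimits. Weiss defines $T_jE$ as the colimit of the iterates of a map $E\to\tau_jE$ whose fiber is $E^{(j+1)}$. Hence $T_j$, $R_j$ and $D_j$ preserve colimits. Together with (W2), this shows that the smash product of homogeneous functors of degrees $i$ and $j$ is homogeneous of degree $i+j$.

\begin{defn}
A functor is \emph{finite} if it is obtained from the functors $\bS_i$, $i\geq0$, by finitely many shifts and cofibers.
\end{defn}

Finite functors are closed under finite limits and smash products. Since $T_j\bS_i$ is $\bS_i$ for $i\leq j$ and $0$ otherwise, the functors $T_jE$, $D_jE$ and $R_jE$ of a finite $E$ are built from finitely many shifts of the $\bS_i$ with $i\leq j$, $i=j$ and $i>j$ respectively. Moreover $R_jE\simeq0$ for large $j$. The next lemma therefore applies to every finite functor.

\begin{lem}\label{band_lemma}
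Suppose that $T_jE$ is finite and that, for some $c$, the spectrum $R_jE(V)$ is $((j+1)\dim V-c)$-connective for all $V$. Then $D_jE(V)$ is a finite spectrum. For a fixed integer $e$ and a field $\F$, the group
$$H_{j\dim V+e}(D_jE(V);\F)$$
depends only on the parity of $\dim V$, and for large $\dim V$ it is isomorphic to $H_{j\dim V+e}(E(V);\F)$.
\end{lem}

\begin{proof}
The functor $D_jE=D_jT_jE$ is finite. The claim about parity follows from (W2) and the Thom isomorphism, because $O(j)$ preserves the orientation of $\R^j\otimes\R^2$. The homology of $T_{j-1}E(V)$ vanishes above degree $(j-1)\dim V+c'$ for some constant $c'$. That of $R_jE(V)$ vanishes below degree $(j+1)\dim V-c$. So for large $\dim V$ both maps $E(V)\to T_jE(V)\leftarrow D_jE(V)$ are homology isomorphisms in degree $j\dim V+e$.
\end{proof}

The following condition will be imposed on targets.

\begin{defn}
Let $a\geq1$ and $c$ be integers. A functor $E$ is \emph{of type $(a,c)$} if $T_0E\simeq0$ and $R_jE(V)$ is $((j+1)(a+\dim V)+c)$-connective for all $j\geq0$ and all $V$.
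\end{defn}

For such a functor, $E\simeq\lim T_jE$. Also $D_jE(V)$ is $(j(a+\dim V)+c)$-connective for $j\geq1$, since it is the cofiber of $R_jE(V)\to R_{j-1}E(V)$.

\begin{lem}\label{type_lemma}
Functors of type $(a,c)$ are closed under colimits and extensions. If $E$ and $E'$ are of types $(a,c)$ and $(a,c')$, then $\Sigma^sE$ is of type $(a,c+s)$ for $s\in\Z$, and $E\wedge E'$ is of type $(a,c+c')$.
\end{lem}

\begin{proof}
Since $T_0$ and $R_j$ are exact and preserve colimits, only the last claim needs an argument. Fix $j$ and write $\delta=a+\dim V$. The functor $E\wedge E'$ is an iterated extension of
$$R_jE\wedge E',\qquad T_jE\wedge R_jE',\qquad D_uE\wedge D_vE'\quad(1\leq u,v\leq j).$$
The pieces $D_uE\wedge D_vE'$ with $u+v\leq j$ are polynomial of degree $\leq j$, so $R_j$ annihilates them. Every other piece is $((j+1)\delta+c+c')$-connective at $V$. By (W3) it is annihilated by $T_j$, so $R_j$ leaves it unchanged. This gives the required connectivity of $R_j(E\wedge E')$. The case $j=0$ also gives $T_0(E\wedge E')\simeq0$.
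\end{proof}

We come to the main estimate.

\begin{lem}\label{main_lemma}
Let $E$ be of type $(a,c)$, and let $0\leq b\leq a$. Let $A$ be a functor with $T_1A\simeq0$. Assume that for all $i\geq2$ and all $V$ the spectrum $D_iA(V)$ is finite, and that its homology with coefficients in any field vanishes above degree $i(b+\dim V)-2$. Then:
\begin{enumerate}
\item for $i\leq j$, the spectrum $\map(T_iA,D_jE)$ is $(j(a-b)+c+2)$-connective, and so is $\map(A,D_jE)$;
\item the spectrum $\map(A,E)$ is $(2(a-b)+c+2)$-connective.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $j$ and put $L=D_jE$. We claim that for $i\leq j$ the spectrum $L^{(i)}(U)$ is $(j(a+\dim U)+c)$-connective for all $U$. This is known for $i=0$. If it holds for some $i<j$, then the left hand term of (\ref{derivative_eq}) for $L$ is $(j(a+\dim U)+c+j-i-1)$-connective. As $j-i-1\geq0$, the claim holds for $i+1$. Taking $U=0$, we find that
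\begin{equation}\label{Y_eq}
Y=\map(\bS_i,L)\quad\text{is $(ja+c)$-connective for } i\leq j.
\end{equation}

Let $2\leq i\leq j$ and write $D_iA=(\Theta\wedge\bS_i)_{hO(i)}$. For a module $M$ over $\pi_0O(i)=\Z/2$, let $H^*_{O(i)}(\Theta;M)$ denote the Borel cohomology of $\Theta$. We claim that
\begin{equation}\label{borel_eq}
H^q_{O(i)}(\Theta;M)=0\quad\text{for } q>ib-2.
\end{equation}
If $\Z/2$ acts trivially, this group is $H^q(D_iA(0);M)$. If it acts by $-1$, the Thom isomorphism identifies the group with $H^{q+i}(D_iA(\R);M)$, with untwisted coefficients. Both vanish, because a finite spectrum whose homology over all fields vanishes above some degree has no cohomology above that degree, with any coefficients. A general $M$ is an extension of these two cases, since $\Z/2$ acts by $-1$ on $M/M^{\Z/2}$. This proves (\ref{borel_eq}).

Now
\begin{equation}\label{adj_eq}
\map(D_iA,L)\simeq\map(\Theta,Y)^{hO(i)},
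\end{equation}
where the right hand side uses the mapping spectrum of two spectra. The Postnikov tower of $Y$ expresses it as the limit of a tower whose $t$th fiber has homotopy groups $\pi_s=H^{t-s}_{O(i)}(\Theta;\pi_tY)$. By (\ref{Y_eq}) and (\ref{borel_eq}), these vanish for $s<ja+c-ib+2$. Since $ib\leq jb$, the spectrum $\map(D_iA,L)$ is $(j(a-b)+c+2)$-connective.

The functor $T_iA$ is an iterated extension of $D_2A,\dots,D_iA$, and $\map(A,L)\simeq\map(T_jA,L)$ by (W1). This proves (1).

Finally, $\map(A,E)$ is the limit of the spectra $\map(A,T_jE)$. The fibers $\map(A,D_jE)$ of this tower vanish for $j\leq1$, because $T_1A\simeq0$. For $j\geq2$ they are $(2(a-b)+c+2)$-connective by (1). So (2) follows from (M).
\end{proof}

\section{Natural maps between spaces of long knots}\label{knots_section}

We now apply Lemma~\ref{main_lemma} to the functors $A_n=\Sigma^\infty K_n$. When $K_n$ or $A_n$ is evaluated at $V$, we write $d=n+\dim V$ for the ambient dimension.

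\subsection{The layers of the space of long knots}

\begin{prop}\label{layers_prop}
Let $n\geq3$.
\begin{enumerate}
\item The functor $A_n$ satisfies the hypotheses of Lemma~\ref{band_lemma} for every $j$.
\item We have $T_1A_n\simeq0$. For all $j$ and $V$, the homology of the finite spectrum $D_jA_n(V)$ over any field vanishes above degree $j(d-2)-2$.
\item If $n\geq4$, then $A_n$ is of type $(n-3,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Goodwillie's punctured knots, which underlie Sinha's cosimplicial model \cite{sinha}. Fix $j$, put $m=2j+1$, and choose disjoint closed intervals $I_0,\dots,I_m$ in $(-1,1)$. For $S\subset\{0,\dots,m\}$, let $P_S(V)$ be defined like $K_n(V)$, but with the interiors of the $I_s$, $s\in S$, removed from the source. Restriction makes $S\mapsto P_S$ an $(m+1)$-cube of functors to pointed spaces, with $P_\emptyset=K_n$.

\emph{Step 1: the functors $\Sigma^\infty P_S$ for $S\neq\emptyset$.}
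Put $r=|S|-1$ and $W=\R^n\oplus V$, and identify $(-1,1)$ with $\R$. Record the position and the unit tangent vector at the midpoint of each of the $r$ inner arcs. This gives a weak equivalence
$$P_S(V)\longrightarrow\Conf_r(W)\times S(W)^r,$$
natural in $V$, where $S(W)$ is the unit sphere.

For a fixed Euclidean space $N$, the functor $\Sigma^\infty_+S(N\otimes W)$ is the fiber of $\Sigma^\infty S^0\to\Sigma^\infty S^{N\otimes W}$, so it is finite. The configuration space $\Conf_r(W)$ is the intersection of the open sets $\{x_u\neq x_v\}$ in $W^r$. Any non-empty union of these sets is the complement of a diagonal subspace, so it is naturally equivalent to a sphere $S(N\otimes W)$ with $N\subset\R^r$. By Mayer--Vietoris, $\Sigma^\infty_+\Conf_r(W)$ is a finite limit of finite functors. Hence $\Sigma^\infty P_S$ is finite.

The homology of $P_S(V)$ lies in degrees divisible by $d-1$. By Lemma~\ref{band_lemma}, the homology of the finite spectrum $D_i\Sigma^\infty P_S(V)$ over any field lies in degree $i(d-1)$. So this spectrum is $i(d-1)$-connective.

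\emph{Step 2: a finite approximation.}
Let
$$A'=\lim_{S\neq\emptyset}\Sigma^\infty P_S,$$
and let $Z$ be the fiber of $A_n\to A'$. The functor $A'$ is finite. The limit is taken over a poset of dimension $m$, so $D_iA'(V)$ is $(i(d-1)-m)$-connective. For $i\geq j+1$ this number exceeds $(j+1)(d-3)$. Therefore $R_jA'(V)$ is $(j+1)(d-3)$-connective.

We estimate $Z$ in the manner of \cite{weiss_homology}. Suppose that $d\geq4$. By multiple disjunction \cite{gk,gw}, every face of the cube $P_\bullet(V)$ of dimension $r\geq2$ is $k_r$-cartesian, where $k_r=(r-1)(d-3)$. The edges ending at the terminal vertex are maps between $(d-2)$-connected spaces, so they are $k_1$-connected, where $k_1=d-3$. The dual Blakers--Massey theorem \cite[Theorem 2.6]{calc2} says that the cube is then $\kappa$-cocartesian, where $\kappa$ is the minimum of $m+\sum k_{r_\alpha}$ over all partitions $m+1=\sum r_\alpha$. Since $k_r\geq r(d-3)/2$ for every $r$, we have
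$$\kappa\geq m+(j+1)(d-3).$$
The total fiber of an $(m+1)$-cube of spectra is the $(m+1)$-fold desuspension of its total cofiber. So $Z(V)$ is $(j+1)(d-3)$-connective for $d\geq4$. For $d=3$ it is at least bounded below.

By (W3), $T_jZ\simeq0$. Thus $T_jA_n\simeq T_jA'$ is finite, and there is a fiber sequence $Z\to R_jA_n\to R_jA'$. It follows that
\begin{equation}\label{remainder_eq}
R_jA_n(V)\ \text{ is $(j+1)(d-3)$-connective for } d\geq4,
\end{equation}
and that it is bounded below for $d=3$. This proves (1).

\emph{Step 3: the layers.}
Fix $e$ and put $q=j\dim V+e$. If $j\leq1$, then $q<2(d-3)$ for large $\dim V$. If $j\geq2$ and $e>j(n-2)-2$, then $j(d-2)-2<q<(j+1)(d-3)$ for large $\dim V$. In both cases $\widetilde H_q(\cK_d;\F)=0$ by Theorem~\ref{vt_thm}. Lemma~\ref{band_lemma} then gives $H_q(D_jA_n(V);\F)=0$ for every $V$. A finite spectrum with no homology over any field is contractible, so (2) follows. Finally, (3) follows from (2) and (\ref{remainder_eq}).
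\end{proof}

Note that the proof uses no convergence statement for classical knots.

For $n\geq4$ the space $K_n(V)$ is connected. So concatenation gives a simply connected classifying space $BK_n(V)$ and a natural equivalence $K_n\simeq\Omega BK_n$. Put $B_n=\Sigma^\infty BK_n$.

\begin{lem}\label{bar_lemma}
For $n\geq4$ the functor $B_n$ is of type $(n-3,1)$, and $T_jB_n$ is finite for every $j$.
\end{lem}

\begin{proof}
The skeletal filtration of the bar construction has quotients $\Sigma^sA_n^{\wedge s}$, $s\geq1$. By Proposition~\ref{layers_prop} and Lemma~\ref{type_lemma} these are of type $(n-3,s)$, hence of type $(n-3,1)$, and so is $B_n$. By (W3), $T_j(A_n^{\wedge s})$ vanishes for $s>j$ and agrees with the finite functor $T_j((T_jA_n)^{\wedge s})$ for all $s$. This gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{null_thm} and of the connectivity in Theorem~\ref{conn_thm}}

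\begin{prop}\label{unstable_prop}
For $n\geq3$ and $k\geq1$ the space $\Nat(K_n,BK_{n+k})$ is $2k$-connected, and the stabilization map
$$\pi_{2k+1}\Nat(K_n,BK_{n+k})\longrightarrow\pi_{2k+1}\map(A_n,B_{n+k})$$
is onto.
\end{prop}

\begin{proof}
A simply connected pointed space $X$ is naturally the limit of the Goodwillie tower of the identity \cite{calc2,calc3}. The first stage of this tower is $\Omega^\infty\Sigma^\infty X$, and its $r$th fiber is $\Omega^\infty(\partial_r\wedge X^{\wedge r})_{h\Sigma_r}$. The underlying spectrum of $\partial_r$ is a wedge of spheres of dimension $1-r$ \cite{johnson}.

Apply this to $X=BK_{n+k}(V)$. We find that $\Nat(K_n,BK_{n+k})$ is the limit of a tower with fibers
$$\Omega^\infty\map(A_n,E_r),\qquad E_r=(\partial_r\wedge B_{n+k}^{\wedge r})_{h\Sigma_r},\qquad r\geq1.$$
Put $a=n+k-3\geq1$. By Lemmas~\ref{bar_lemma} and~\ref{type_lemma}, $B_{n+k}^{\wedge r}$ is of type $(a,r)$. Hence $E_r$ is of type $(a,1)$. By Proposition~\ref{layers_prop}, Lemma~\ref{main_lemma} applies to $A_n$ with $b=n-2$. As $a-b=k-1$, it shows that $\map(A_n,E_r)$ is $(2k+1)$-connective. Both claims now follow from (M).
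\end{proof}

Since $\Nat(K_n,K_{n+k})\simeq\Omega\Nat(K_n,BK_{n+k})$, this space is $(2k-1)$-connected, as stated in Theorem~\ref{conn_thm}.

\begin{proof}[Proof of Theorem~\ref{null_thm}]
The formula for $\beta_n$ commutes with linear isometric embeddings in the variable $V$. So $\beta_n$ is the value at $V=0$ of a natural transformation $K_n\to\Omega K_{n+1}$, which is not strictly pointed.

As $0$ is initial in $\cJ$, restriction to the base point maps the space of unpointed natural transformations to $\Omega\cK_{n+1}$. The fiber is $\Omega\Nat(K_n,K_{n+1})$, which we have just shown to be connected. The base is connected too: $\cK_{n+1}$ is a connected H-space with $H_1=0$, by Theorem~\ref{vt_thm}. So our transformation is homotopic to the constant one. Evaluate the homotopy at $V=0$. Since $\cK_n$ has the homotopy type of a CW complex, $\beta_n$ is null-homotopic.
\end{proof}

\subsection{Proof of Theorem~\ref{many_thm} and end of the proof of Theorem~\ref{conn_thm}}

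We first show that the top homology of a layer of the source can be sent anywhere in the bottom homology of the same layer of the target.

\begin{prop}\label{realize_prop}
Let $n\geq3$, $j\geq2$ and $N=j(n-2)-2$. Every homomorphism
$$h\colon H_N(D_jA_n(0);\Z)\longrightarrow H_{N+3}(D_jB_{n+1}(0);\Z)$$
is induced by an element $g\in\pi_3\map(A_n,B_{n+1})$ whose image in $\pi_3\map(A_n,T_{j-1}B_{n+1})$ is zero.
\end{prop}

\begin{proof}
Write $A=A_n$ and $B=B_{n+1}$. Lemma~\ref{main_lemma} applies with $a=b=n-2$ and $c=1$. Let $D_jA=(\Theta\wedge\bS_j)_{hO(j)}$, $D_jB=(\Theta'\wedge\bS_j)_{hO(j)}$ and $Y=\map(\bS_j,D_jB)$. Both $Y$ and $D_jB(0)$ are $(N+3)$-connective. Put
$$M=\pi_{N+3}Y,\qquad G=\pi_{N+3}D_jB(0)=H_{N+3}(D_jB(0);\Z).$$
Evaluation at $V=0$ gives a map $Y_{hO(j)}\to D_jB(0)=\Theta'_{hO(j)}$. It has a section, induced by the map $\Theta'\to Y$ adjoint to $\Theta'\wedge\bS_j\to D_jB$. So $M\to G$ is a surjection of $\Z/2$-modules, where the action on $G$ is trivial.

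By (\ref{borel_eq}) and (\ref{adj_eq}), $\pi_3\map(D_jA,D_jB)\cong H^N_{O(j)}(\Theta;M)$. The effect on homology at $V=0$ is given by the composite
$$H^N_{O(j)}(\Theta;M)\longrightarrow H^N(D_jA(0);G)\longrightarrow\Hom(H_N(D_jA(0);\Z),G).$$
The first map is onto, by (\ref{borel_eq}) applied to the kernel of $M\to G$. The second is onto by universal coefficients. So $h$ is induced by a map $\Sigma^3D_jA\to D_jB$.

This map extends over $\Sigma^3T_jA$, because $\pi_2\map(T_{j-1}A,D_jB)=0$ by Lemma~\ref{main_lemma}. The composite
$$\Sigma^3A\longrightarrow\Sigma^3T_jA\longrightarrow D_jB\longrightarrow T_jB$$
induces $h$ on the $j$th layers and becomes null in $T_{j-1}B$. It lifts to $B$ by (M), since all the spectra $\map(A,D_iB)$ are $3$-connective.
\end{proof}

By Proposition~\ref{unstable_prop}, every $g\in\pi_3\map(A_n,B_{n+1})$ factors as
\begin{equation}\label{lift_eq}
\Sigma^3A_n\xrightarrow{\ \Sigma\Sigma^\infty\varphi\ }\Sigma A_{n+1}\longrightarrow B_{n+1}
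\end{equation}
for some natural map $\varphi\colon\Sigma^2K_n\to K_{n+1}$. The second arrow is the inclusion of the first stage of the bar construction.

\begin{proof}[End of the proof of Theorem~\ref{conn_thm}]
For $d\geq4$ the first non-zero homotopy group of $\cK_d$ is $\pi_{2d-6}\cong\Z$ \cite{budney}. So $H_{2d-6}(\cK_d;\Q)\cong H_{2d-5}(B\cK_d;\Q)\cong\Q$. By Lemma~\ref{band_lemma}, for $j=2$ both groups in Proposition~\ref{realize_prop} have rank one. Choose $h$ rationally non-zero. By (\ref{lift_eq}) we obtain, for each $n\geq3$, a natural map $\Sigma^2K_n\to K_{n+1}$ inducing an isomorphism
$$\Q\cong H_{2n-6}(D_2A_n(0);\Q)\longrightarrow H_{2n-4}(D_2A_{n+1}(0);\Q)\cong\Q.$$
The composite $\Sigma^{2k}K_n\to K_{n+k}$ of $k$ such maps is non-zero on the second layers. Hence $\pi_{2k}\Nat(K_n,K_{n+k})\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many_thm}]
Let $n\geq4$ be even.

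\emph{Step 1: for odd $j\geq3$, both groups in Proposition~\ref{realize_prop} have positive rank.}
By Lemma~\ref{band_lemma}, it suffices to show that $H_{j(d-2)-2}(\cK_d;\Q)\neq0$ for large even $d$, and that $H_{j(d-3)+1}(B\cK_d;\Q)\neq0$ for large odd $d$.

Let $d$ be even. The rational homotopy of the space $\cK_d\times\Omega^2S^{d-1}$ of long knots modulo immersions is the homology of the hairy graph complex \cite{at}. Attaching one hair embeds the cohomology of Kontsevich's graph complex into it \cite{tw,kwz}. For every odd $j\geq3$, Kontsevich's complex has a non-zero class with $j+1$ vertices and $2j$ edges \cite{drinfeld,willwacher}. With its hair, this class has degree
$$(2j+1)(d-1)-(j+1)d-1=j(d-2)-2.$$
The factor $\Omega^2S^{d-1}$ has no rational homotopy in this degree, and the rational Hurewicz map of the H-space $\cK_d$ is injective. This proves the first statement.

Let $d$ be odd and large compared with $j$. For $i\leq j$ the groups $H_{i(d-3)}(\cK_d;\Q)$, with the concatenation product, form the part of degree $\leq j$ of the algebra of chord diagrams modulo the one-term and four-term relations \cite{vassiliev,turchin}. This is a polynomial algebra with at least one generator in each degree $\geq2$ \cite{cdm}. By Theorem~\ref{vt_thm}, only bar lengths one and two contribute to total degrees $j(d-3)+1$ and $j(d-3)+2$ of the bar spectral sequence. So $H_{j(d-3)+1}(B\cK_d;\Q)$ is the space of indecomposables of degree $j$, which is non-zero.

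\emph{Step 2: the layers are visible in rational homology.}
Vassiliev's spectral sequence collapses rationally for $d\geq4$. This is a theorem of Lambrechts, Turchin and Voli\'c \cite{ltv}; see \cite{st} for a proof of the corresponding collapse of Sinha's spectral sequence by multiplicative formality. Up to a shift of degrees by $jd$, the part of Vassiliev's first page of complexity $j$ depends only on the parity of $d$. Comparing with Lemma~\ref{band_lemma} in large dimensions, we obtain
$$\dim\widetilde H_q(\cK_d;\Q)=\sum_j\dim H_q(D_jA_d(0);\Q)\qquad(d\geq4).$$
The tower of the $T_jA_d(0)$ converges to $\Sigma^\infty\cK_d$ by (\ref{remainder_eq}), so its rational homology spectral sequence degenerates. Thus the groups $H_*(D_jA_d(0);\Q)$ are the graded pieces of a filtration of $\widetilde H_*(\cK_d;\Q)$ that natural maps preserve. Two natural maps $\Sigma^2K_n\to K_{n+1}$ that differ on these groups therefore differ on $\widetilde H_*(\cK_n;\Q)$.

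\emph{Step 3: infinite sums.}
For each odd $j\geq3$, choose a rationally non-zero homomorphism $h_j$ and an element $g_j$ inducing it, as in Proposition~\ref{realize_prop}. Let $S$ be any set of odd integers $\geq3$. The sum $\sum_{j\in S}g_j$ has only finitely many non-zero terms in each group $\pi_3\map(A_n,T_iB_{n+1})$, so it defines an element of the inverse limit of these groups. Lift it by (M) to $g_S\in\pi_3\map(A_n,B_{n+1})$, and choose $\varphi_S$ as in (\ref{lift_eq}).

Let $S\neq S'$, and let $j$ be the least element of their symmetric difference. Then $g_S-g_{S'}$ agrees with $\pm g_j$ in $T_jB_{n+1}$, so it induces $\pm h_j$ on the $j$th layers. By (\ref{lift_eq}), the maps $\varphi_S$ and $\varphi_{S'}$ differ on $H_*(D_jA_n(0);\Q)$. By Step 2 they differ on $\widetilde H_*(\cK_n;\Q)$. This gives uncountably many homomorphisms.

Finally, by Theorem~\ref{null_thm} the homotopy classes of null-homotopies of $\beta_n$ form a torsor under the fundamental group of the space of maps $\cK_n\to\Omega\cK_{n+1}$. This group contains $[\Sigma^2\cK_n,\cK_{n+1}]$, which we have just shown to be uncountable.
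\end{proof}

\begin{thebibliography}{99}

\bibitem{arone} G. Arone, Derivatives of embedding functors I: the stable case, \textit{J. Topol.} 2 (2009), 461--516.

\bibitem{alv} G. Arone, P. Lambrechts and I. Voli\'c, Calculus of functors, operad formality, and rational homology of embedding spaces, \textit{Acta Math.} 199 (2007), 153--198.

\bibitem{at} G. Arone and V. Turchin, Graph-complexes computing the rational homotopy of high dimensional analogues of spaces of long knots, \textit{Ann. Inst. Fourier} 65 (2015), 1--62.

\bibitem{barnes} D. Barnes and P. Oman, Model categories for orthogonal calculus, \textit{Algebr. Geom. Topol.} 13 (2013), 959--999.

\bibitem{budney} R. Budney, A family of embedding spaces, \textit{Geom. Topol. Monogr.} 13 (2008), 41--83.

\bibitem{cdm} S. Chmutov, S. Duzhin and J. Mostovoy, \textit{Introduction to Vassiliev knot invariants}, Cambridge University Press, 2012.

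\bibitem{drinfeld} V. Drinfeld, On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$, \textit{Leningrad Math. J.} 2 (1991), 829--860.

\bibitem{calc2} T. Goodwillie, Calculus II: analytic functors, \textit{K-Theory} 5 (1992), 295--332.

\bibitem{calc3} T. Goodwillie, Calculus III: Taylor series, \textit{Geom. Topol.} 7 (2003), 645--711.

\bibitem{gk} T. Goodwillie and J. Klein, Multiple disjunction for spaces of smooth embeddings, \textit{J. Topol.} 8 (2015), 651--674.

\bibitem{gw} T. Goodwillie and M. Weiss, Embeddings from the point of view of immersion theory II, \textit{Geom. Topol.} 3 (1999), 103--118.

\bibitem{johnson} B. Johnson, The derivatives of homotopy theory, \textit{Trans. Amer. Math. Soc.} 347 (1995), 1295--1321.

\bibitem{kwz} A. Khoroshkin, T. Willwacher and M. \v{Z}ivkovi\'c, Differentials on graph complexes II: hairy graphs, arXiv:1508.01281.

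\bibitem{ltv} P. Lambrechts, V. Turchin and I. Voli\'c, The rational homology of spaces of long knots in codimension $>2$, \textit{Geom. Topol.} 14 (2010), 2151--2187.

\bibitem{sinha} D. Sinha, The topology of spaces of knots: cosimplicial models, \textit{Amer. J. Math.} 131 (2009), 945--980.

\bibitem{st} P. A. Songhafouo Tsopm\'en\'e, Formality of Sinha's cosimplicial model for long knots spaces and the Gerstenhaber algebra structure of homology, arXiv:1210.2561.

\bibitem{turchin} V. Turchin (Tourtchine), On the other side of the bialgebra of chord diagrams, \textit{J. Knot Theory Ramifications} 16 (2007), 575--629.

\bibitem{tw} V. Turchin and T. Willwacher, Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma, \textit{Amer. J. Math.} 140 (2018), 277--316.

\bibitem{vassiliev} V. Vassiliev, \textit{Complements of discriminants of smooth maps: topology and applications}, Transl. Math. Monogr. 98, American Mathematical Society, 1992.

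\bibitem{weiss} M. Weiss, Orthogonal calculus, \textit{Trans. Amer. Math. Soc.} 347 (1995), 3743--3796; erratum, ibid. 350 (1998), 851--855.

\bibitem{weiss_homology} M. Weiss, Homology of spaces of smooth embeddings, \textit{Q. J. Math.} 55 (2004), 499--504.

\bibitem{willwacher} T. Willwacher, M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra, \textit{Invent. Math.} 200 (2015), 671--760.

\end{thebibliography}

\end{document}
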